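\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ir}{\int_{-\infty}^{+\infty}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Boundary concentration by shooting]{Boundary concentration for a gauged
nonlinear Schr\"odinger equation: a proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Simons-Schr\"odinger equation, shooting method, boundary
concentration.}
\subjclass[2020]{35Q55, 35B25, 34B18.}

\begin{document}

\begin{abstract}
Pomponio and Ruiz proved, by a Lyapunov-Schmidt reduction, that the Dirichlet
problem for the radial Chern-Simons-Schr\"odinger equation in a large disc has
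a positive solution shaped like a one-dimensional soliton, at logarithmic
distance from the boundary. We give a short proof by shooting from the centre.
It rests on one energy identity, continuous dependence for ordinary
differential equations and the Poincar\'e-Miranda theorem. The argument also
recovers the error bound of the reduction, and locates the peak up to a bounded
error.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Jackiw and Pi \cite{JP}, a field
$\phi:\R\times\R^2\to\mathbb{C}$ satisfies
\[
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\qquad D_j=\partial_j+iA_j,
\]
and generates the gauge potential $(A_0,A_1,A_2)$ through the Chern-Simons
equations. Byeon, Huh and Seok \cite{BHS} reduced the search for radial
standing waves to a single nonlocal equation for their amplitude. In a ball,
with Dirichlet conditions, the problem for positive radial $u$ reads
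\begin{equation}\label{P}
\begin{cases}
\displaystyle-\Delta u+\left(\omega+\frac{h^2(|x|)}{|x|^2}
+\int_{|x|}^R\frac{h(s)}{s}u^2(s)\,ds\right)u=u^p&\text{in }B(0,R),\\[2mm]
u=0&\text{on }\partial B(0,R),
\end{cases}
\end{equation}
where $h(r)=\frac12\int_0^r su^2(s)\,ds$.

For $p\in(1,3)$ the behaviour at large radii is governed by the solitons
\begin{equation}\label{wk}
w_k(t)=k^{\frac1{p-1}}w_1(\sqrt k\,t),\qquad
w_1(t)=\left(\frac2{p+1}\cosh^2\Big(\frac{p-1}2t\Big)\right)^{\frac1{1-p}},
\end{equation}
which solve $-w''+kw=w^p$ in $\R$. Pomponio and Ruiz \cite{PR1} showed that, for
$\omega>0$, the energy of the problem in the whole plane is unbounded from
below exactly when $\omega$ is smaller than
\[
\omega_0=\frac{3-p}{3+p}\ 3^{\frac{p-1}{2(3-p)}}\ 2^{\frac2{3-p}}
\left(\frac{m^2(3+p)}{p-1}\right)^{-\frac{p-1}{2(3-p)}},
\qquad m=\ir w_1^2\,dt.
\]
In \cite{PR2} they proved that for $\omega\in(0,\omega_0)$ problem \eqref{P}
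has solutions concentrating near the boundary, in analogy with those of
Ambrosetti, Malchiodi and Ni \cite{AMN} for local equations. We refer to
\cite{P} for a survey on this equation. Our purpose is to give an elementary
proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $p\in(1,3)$ and $\omega<\omega_0$. Let $U=w_{k_2}$, where $k_2$ is the
largest positive root of
\begin{equation}\label{eqk}
k=\omega+\tfrac14m^2k^{\frac{5-p}{p-1}}.
\end{equation}
For every sufficiently large $R$, problem \eqref{P} has a positive radial
classical solution $u_R$. Its maximum is attained at a single radius $\rho$
and, as $R\to+\infty$,
\begin{equation}\label{first}
\|u_R-U(\cdot-\rho)\|_{H^1(0,R)}\to0,\qquad
\rho=R-\frac{1+o(1)}{2\sqrt{k_2}}\log R.
\end{equation}
Moreover, if $z_\rho(r)=U(r-\rho)-U(R-\rho)e^{\sqrt{k_2}(r-R)}$ and
$\frac12<\theta<\min\{1,\frac p2\}$, then
\begin{equation}\label{second}
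\|u_R-z_\rho\|_{H^1(B(0,R))}=O(R^{\frac12-\theta}),\qquad
\rho=R-\frac1{2\sqrt{k_2}}\log R+O(1).
\end{equation}
\end{theorem}

For $\omega>0$, existence together with \eqref{first} is
\cite[Theorem 1.1]{PR2}. Up to an exponentially small term coming from a
cut-off, $z_\rho$ is the approximate solution of \cite{PR2}, and the first
estimate in \eqref{second} is the error bound obtained in the course of that
proof. The remainder $O(1)$ and the case $\omega\le0$ are small additions.

The proof in \cite{PR2}, the only one we know of, is a Lyapunov-Schmidt
reduction. It requires the non-degeneracy of $U$ for a nonlocal limit problem,
uniform estimates on the first and second derivatives of the energy near
$z_\rho$, and an expansion of the reduced functional. None of these steps is
needed here. We prescribe the value $\e$ of $u$ and the value $k$ of the total
potential at the origin, and integrate outwards. For small $\e$ the solution
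grows exponentially and then follows $w_k$. In doing so it gains an amount of
mechanical energy of order $1/r$, with an explicit coefficient. For $k$ near
$k_2$ this coefficient is positive, because $\omega<\omega_0$, and so $u$ must
cross zero. The same gain gives the slope at the crossing, and hence its
distance from the peak. Finally, we adjust the two parameters $(\e,k)$ to match
the two data $(R,\omega)$.

The tools are classical. Absorbing the frequency into the value of a nonlocal
potential at the origin is a familiar device for Schr\"odinger-Newton
equations, see \cite{CSV,F}. Computing the gain of energy along an unperturbed
homoclinic orbit is the idea of Melnikov's method \cite{Me}. The monotonicity
of the potential in \eqref{P} was noticed in \cite{PR2}, and the algebra in
Proposition \ref{algebra} is essentially that of \cite[Section 3]{PR1}. No
result of \cite{PR1,PR2} is assumed.

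Section 2 sets up the initial value problem and collects some facts about
$w_k$. In Section 3 we follow its solutions up to their first zero. Theorem
\ref{main} is proved in Section 4.

\section{Preliminaries}

Radial functions are written as functions of $r=|x|$, and $H^1(0,R)$ is the
unweighted one-dimensional Sobolev space. The letters $C$, $c$ stand for
positive constants, not always the same, which stay fixed in the limit being
taken.

For $\e\ge0$ and $k>0$ we consider the problem
\begin{equation}\label{ivp}
\begin{gathered}
u''+\frac{u'}r=Vu-|u|^{p-1}u,\qquad u(0)=\e,\quad u'(0)=0,\\
a(r)=\frac1{2r}\int_0^r su^2(s)\,ds,\qquad
V(r)=k-2\int_0^r\frac{a^2(s)}s\,ds.
\end{gathered}
\end{equation}

\begin{proposition}\label{cauchy}
Problem \eqref{ivp} has a unique maximal solution, which can be continued as
long as $u$ stays bounded. On compact intervals of existence, $(u,u',a,V)$
depends continuously on $(\e,k)$. If $u>0$ in $[0,R)$ and $u(R)=0$, then $u$
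solves \eqref{P} with $\omega=V(R)-a^2(R)$.
\end{proposition}

\begin{proof}
The problem is equivalent to
$u(r)=\e+\int_0^r s\log(r/s)\,(Vu-|u|^{p-1}u)\,ds$. The maps $u\mapsto a/r$ and
$u\mapsto V$ are Lipschitz on bounded sets of $C[0,r_0]$, uniformly for
$r_0\le1$. So the contraction principle applies for small $r_0$, locally
uniformly in $(\e,k)$. For $r>0$ we are dealing with the regular system
\begin{equation}\label{system}
u''=Vu-|u|^{p-1}u-\frac{u'}r,\qquad a'=\frac{u^2}2-\frac ar,\qquad
V'=-\frac{2a^2}r,
\end{equation}
and on a bounded interval a bound for $u$ yields bounds for $a$, $V$ and $u'$.
This proves the first two assertions. By \eqref{system}, $(V-a^2)'=-au^2$.
Hence $V(r)=V(R)-a^2(R)+a^2(r)+\int_r^Rau^2\,ds$, which gives the last one,
since $a=h/r$.
\end{proof}

We shall use two identities. The mechanical energy
$H=\frac12|u'|^2-\frac12Vu^2+\frac1{p+1}|u|^{p+1}$ satisfies
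$rH'=a^2u^2-|u'|^2$ by \eqref{system}, so that
\begin{equation}\label{energy}
rH(r)=\int_0^r\big(H+a^2u^2-|u'|^2\big)\,ds.
\end{equation}
Next, where $u\ge0$, put
\[
q=k-V+u^{p-1}\ge0,\qquad N=\sqrt k\,u+|u'|.
\]
The equation becomes $u''+u'/r=(k-q)u$, and therefore
\begin{equation}\label{N}
\pm N'=\sqrt k\,N-qu-\frac{u'}r\qquad\text{where }\pm u'>0.
\end{equation}

We turn to the solitons. They satisfy $w_k+|w_k'|\le Ce^{-\sqrt k|t|}$, locally
uniformly in $k$, and
\begin{equation}\label{ham}
\tfrac12|w_k'|^2-\tfrac k2w_k^2+\tfrac1{p+1}w_k^{p+1}=0,\qquad
w_k^{p-1}(0)=\tfrac{p+1}2k.
\end{equation}
Define
\begin{gather*}
M(k)=\ir w_k^2\,dt=mk^{\frac{5-p}{2(p-1)}},\\
f(k)=k-\frac{M^2(k)}4,\qquad \mu(k)=\frac{M^3(k)}{12}-\ir|w_k'|^2\,dt.
\end{gather*}
Equation \eqref{eqk} is then $f(k)=\omega$, while $\mu$ will measure the gain
of energy.

\begin{proposition}\label{algebra}
There is $k_*>0$ such that $\mu>0$ and $f'<0$ in $(k_*,+\infty)$, and $f$ maps
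this interval onto $(-\infty,\omega_0)$. In particular, if $\omega<\omega_0$,
then $k_2$ exists and $k_2>k_*$.
\end{proposition}

\begin{proof}
Testing the equation of $w_k$ with $w_k$ and integrating \eqref{ham}, we find
$\ir|w_k'|^2\,dt=\frac{p-1}{p+3}kM$. The quantity
$\lambda=\frac{M^2}{4k}=\frac{m^2}4k^{\frac{2(3-p)}{p-1}}$ increases with $k$,
and
\[
\mu=\frac{kM}3\Big(\lambda-\frac{3(p-1)}{p+3}\Big),\qquad f=k(1-\lambda),\qquad
f'=1-\frac{5-p}{p-1}\lambda.
\]
Thus $\mu$ vanishes at
$k_*=\big(\frac{12(p-1)}{m^2(p+3)}\big)^{\frac{p-1}{2(3-p)}}$, and for $k>k_*$
we have $\mu>0$ and $f'<-\frac{4(3-p)}{p+3}$. Lastly,
$f(k_*)=\frac{2(3-p)}{p+3}k_*=\omega_0$.
\end{proof}

\section{The initial value problem}

In the next three lemmas $u$ solves \eqref{ivp} along a sequence of parameters
with
\[
\e\to0^+,\qquad k\to\bar k>k_*.
\]
We omit the index of the sequence, and all statements are meant for large
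values of it. We write $w=w_{\bar k}$. The first lemma describes $u$ up to its
peak.

\begin{lemma}\label{rise}
There is $\rho\to+\infty$ such that $u'>0$ in $(0,\rho)$, $u'(\rho)=0$ and
$u(\rho+\cdot)\to w$ in $C^2_{\rm loc}(\R)$. Moreover,
\[
N(r)\le Ce^{-c(\rho-r)},\qquad k-V(r)\le C/\rho\qquad\text{for }r\in[0,\rho].
\]
\end{lemma}

\begin{proof}
Since $q(0)=\e^{p-1}\to0$, there is a maximal interval $[0,\sigma)$ on which
$u>0$ and $q<k/4$. In $(0,\sigma)$ we have $0<(ru')'\le kru$, so $u$ increases
and $0<u'/r\le ku/2$. Then $qu+u'/r\le\frac34ku$, and \eqref{N} gives
\[
N'\ge\tfrac14\sqrt k\,N\qquad\text{in }(0,\sigma).
\]
On the other hand $N\le C$ there: indeed $u^{p-1}<k/4$, and integrating
$u'u''\le kuu'$ gives $u'\le\sqrt k\,u$. Hence $\sigma$ is finite, the solution
extends beyond it, $q(\sigma)=k/4$, and
\[
N(r)\le Ce^{-c(\sigma-r)}\qquad\text{in }[0,\sigma].
\]
For $\e=0$ one has $q\equiv0$, so $\sigma\to+\infty$ by continuous dependence.
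Furthermore,
$a(r)\le\frac12\int_0^ru^2\,ds\le C\min\{1,r\}e^{-c(\sigma-r)}$, whence
\[
k-V(r)\le C\int_0^\sigma\frac{e^{-c(\sigma-s)}}{1+s}\,ds\le\frac C\sigma
\qquad\text{in }[0,\sigma].
\]
The integrand in \eqref{energy} is therefore $O(N^2)$, and $H(\sigma)\to0$.

We now know that $V(\sigma)\to\bar k$, $u^{p-1}(\sigma)\to\bar k/4$,
$H(\sigma)\to0$ and $u'(\sigma)>0$. By \eqref{ham}, this means that
$(u,u')(\sigma)\to(w,w')(-\tau)$, where $\tau>0$ is defined by
$w^{p-1}(\tau)=\bar k/4$. Write \eqref{system} in the variable $r-\sigma$. The
coefficient $1/r$ tends to zero locally uniformly, and the limit system is
\[
u''=Vu-|u|^{p-1}u,\qquad a'=u^2/2,\qquad V'=0.
\]
The values $a(\sigma)$ are bounded, and $a$ does not enter the limit equations
for $u$ and $V$. So continuous dependence gives
$u(\sigma+\cdot)\to w(\cdot-\tau)$ in $C^2_{\rm loc}(\R)$. In particular $u'$
has a first positive zero $\rho=\sigma+\tau+o(1)$. Since $u$, $u'$ and $a$ are
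bounded in $[\sigma,\rho]$, the estimates for $N$ and $V$ extend to $[0,\rho]$.
\end{proof}

The next lemma is the main step: after its peak, $u$ has enough energy to reach
zero.

\begin{lemma}\label{fall}
The function $u$ has a first zero $Z=\rho+O(\log\rho)$, and $u'<0$ in
$(\rho,Z]$. For $r\in[0,Z]$,
\begin{equation}\label{decay}
N(r)\le Ce^{-c|r-\rho|},\qquad
0\le k-V(r)\le\frac C\rho\big(1+(r-\rho)_+\big)^3.
\end{equation}
Moreover,
\begin{equation}\label{limits}
Z|u'(Z)|^2\to2\mu(\bar k),\qquad V(Z)-a^2(Z)\to f(\bar k).
\end{equation}
\end{lemma}

\begin{proof}
Define $Z$ as the largest number in $(\rho,\rho+\rho^{1/4}]$ such that $u>0>u'$
in $(\rho,Z)$. By Lemma \ref{rise} and $w''(0)<0$, it is well defined and
$Z-\rho\to+\infty$. In $[\rho,Z]$ we have $u\le u(\rho)\le C$, hence
$a(r)\le C(1+r-\rho)$. Integrating $V'=-2a^2/r$ we get the second estimate in
\eqref{decay}. In particular $k-V\le C\rho^{-1/4}$ in $[0,Z]$.

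Fix $T>0$ with $w^{p-1}(T)<\bar k/4$. As $u$ decreases, $q\le k/4$ in
$[\rho+T,Z]$, and there \eqref{N} gives $N'\le-\frac34\sqrt k\,N$. Together
with Lemma \ref{rise}, this proves the first estimate in \eqref{decay}.

Consequently $a$ is bounded in $[0,Z]$, and we may use dominated convergence in
the variable $t=r-\rho$. Since $Z/\rho\to1$, it gives
\[
a(\rho+t)\to A(t):=\frac12\int_{-\infty}^tw^2\,ds,\qquad
a(Z)\to\frac{M(\bar k)}2,
\]
and the second limit in \eqref{limits} follows. The integrand in \eqref{energy}
is $O(N^2)$, and $H(\rho+t)\to0$ by \eqref{ham}. Using $w^2=2A'$, we obtain
\begin{equation}\label{gain}
ZH(Z)\to\ir\big(A^2w^2-|w'|^2\big)\,dt
=\frac{M^3(\bar k)}{12}-\ir|w'|^2\,dt=\mu(\bar k)>0.
\end{equation}
At $r=Z$ we have $V-u^{p-1}=k-q>0$, so
\[
\frac c\rho\le2H(Z)\le|u'(Z)|^2\le Ce^{-c(Z-\rho)}.
\]
Thus $u'(Z)\ne0$ and $Z-\rho\le C\log\rho<\rho^{1/4}$. The maximality of $Z$
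now forces $u(Z)=0$, and \eqref{gain} becomes the first limit in
\eqref{limits}.
\end{proof}

The slope at $Z$ determines the position of the peak.

\begin{lemma}\label{length}
We have
\begin{equation}\label{sharp}
\log N(r)=-\sqrt k\,|r-\rho|+O(1)\qquad\text{uniformly in }[\rho/2,Z].
\end{equation}
In particular, $Z-\rho=\frac1{2\sqrt k}\log Z+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{N}, for $r\ne\rho$ the derivative of $\log N+\sqrt k\,|r-\rho|$ is at
most $q/\sqrt k+1/r$ in absolute value. The integral of this quantity over
$[\rho/2,Z]$ is bounded, by \eqref{decay} and $Z-\rho=O(\log\rho)$. Since
$N(\rho)\to\sqrt{\bar k}\,w(0)>0$, we get \eqref{sharp}. Now take $r=Z$, where
$\log N(Z)=\log|u'(Z)|=-\frac12\log Z+O(1)$ by \eqref{limits}.
\end{proof}

We can now describe the first zero as a function of the parameters.

\begin{proposition}\label{map}
Let $K\subset(k_*,+\infty)$ be a compact interval. There is $\e_0>0$ such that,
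for $(\e,k)\in(0,\e_0]\times K$, the solution of \eqref{ivp} has a first zero
$Z=Z(\e,k)$. The functions $Z$ and $\Omega(\e,k):=V(Z)-a^2(Z)$ are continuous
and, uniformly in $k\in K$,
\[
Z(\e,k)\to+\infty,\qquad\Omega(\e,k)\to f(k)\qquad\text{as }\e\to0^+.
\]
\end{proposition}

\begin{proof}
Every sequence with $\e\to0^+$ and $k\in K$ has a subsequence to which Lemma
\ref{fall} applies. Arguing by contradiction, we deduce that for small $\e$ the
first zero exists and is simple, and that the two limits are uniform. Since the
zero is simple, Proposition \ref{cauchy} shows that $Z$, and then $\Omega$, are
continuous.
\end{proof}

\section{The shooting map}

It remains to solve the system $Z(\e,k)=R$, $\Omega(\e,k)=\omega$. We use the
Poincar\'e-Miranda theorem \cite{Mi,V}: \emph{two continuous real functions on
a closed rectangle have a common zero if the first is positive on one side and
negative on the opposite side, and the second has the same property for the
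other pair of sides.}

\begin{proposition}\label{existence}
Let $\omega<\omega_0$. For every large $R$ there are $\e_R,k_R>0$ such that the
corresponding solution $u_R$ of \eqref{ivp} is a positive solution of
\eqref{P}. It has a single maximum point $\rho$ in $[0,R]$. As $R\to+\infty$ we
have $\e_R\to0$, $k_R\to k_2$, and \eqref{first} holds.
\end{proposition}

\begin{proof}
Take $K=[k_-,k_+]$ with $k_*<k_-<k_2<k_+$. By Proposition \ref{algebra},
$f(k_-)>\omega>f(k_+)$. Decreasing $\e_0$ in Proposition \ref{map}, we may
assume that
\[
\Omega(\e,k_-)>\omega>\Omega(\e,k_+)\qquad\text{for all }\e\in(0,\e_0].
\]
Given any $R>\max_KZ(\e_0,\cdot)$, there is $\e_1\in(0,\e_0)$ such that
\[
Z(\e_1,k)>R>Z(\e_0,k)\qquad\text{for all }k\in K.
\]
Hence $Z-R$ and $\Omega-\omega$ have a common zero $(\e_R,k_R)$ in
$[\e_1,\e_0]\times K$. By Proposition \ref{cauchy}, $u_R$ solves \eqref{P}.

Let $R\to+\infty$. Since $Z$ is bounded on compact subsets of
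$(0,\e_0]\times K$, we have $\e_R\to0$. Then $f(k_R)\to\omega$, that is,
$k_R\to k_2$. So the lemmas of Section 3 apply along any sequence
$R\to+\infty$, with $w=U$ and $Z=R$. They show that $u_R$ increases up to
$\rho$ and then decreases. Lemma \ref{rise}, \eqref{decay} and dominated
convergence give the first part of \eqref{first}, and Lemma \ref{length} gives
the second.
\end{proof}

This proves the theorem as stated in \cite{PR2}. The rates in Theorem
\ref{main} follow from Gronwall's inequality.

\begin{proposition}\label{rates}
The solutions $u_R$ satisfy \eqref{second}.
\end{proposition}

\begin{proof}
It suffices to argue along a sequence $R\to+\infty$. We write $u=u_R$, $k=k_R$,
$t=r-\rho$, and first compare $u$ with $W(r)=w_k(t)$.

By \eqref{energy} and \eqref{decay}, $H(\rho)=O(1/R)$ and $V(\rho)=k+O(1/R)$.
As $u'(\rho)=0$ and $u(\rho)\ge c$, this gives
$u^{p-1}(\rho)=\frac{p+1}2k+O(1/R)$. Hence $\varphi=u-W$ satisfies
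$\varphi(\rho)=O(1/R)$, $\varphi'(\rho)=0$ and
\[
\varphi''-k\varphi=g:=W^p-u^p-(k-V)u-\frac{u'}r.
\]
In $[\rho/2,R]$ we have $u+W\le Ce^{-\sqrt k|t|}$ by \eqref{sharp}. Using also
\eqref{decay},
\[
|g|\le Ce^{-(p-1)\sqrt k|t|}|\varphi|+CR^{-1}e^{-c|t|}.
\]
By variation of constants, $\psi=e^{-\sqrt k|t|}|\varphi|$ then satisfies
\[
\psi(r)\le\frac CR+C\left|\int_\rho^re^{-c|s-\rho|}\psi(s)\,ds\right|,
\]
so $|\varphi|\le CR^{-1}e^{\sqrt k|t|}$ by Gronwall's inequality. Interpolating
with $|\varphi|\le Ce^{-\sqrt k|t|}$ we get
$|\varphi|\le CR^{-\theta}e^{(2\theta-1)\sqrt k|t|}$. Since
$2\theta<\min\{2,p\}$, it follows that
\begin{equation}\label{g}
|g|+|u^2-W^2|\le CR^{-\theta}e^{-c|t|}\qquad\text{in }[\rho/2,R].
\end{equation}

Next we estimate $k-k_2$. By Lemma \ref{length},
$|1-r/R|\le(|t|+C\log R)/R$ and $\int_R^{+\infty}W^2\,dr=O(1/R)$. So
\eqref{decay} and \eqref{g} yield
\[
2a(R)=\int_0^R\frac rR\,u^2\,dr=M(k)+O(R^{-\theta}),\qquad
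V(R)=k+O(R^{-\theta}).
\]
Thus $f(k_2)=\omega=V(R)-a^2(R)=f(k)+O(R^{-\theta})$. As $f'(k_2)\ne0$, we
obtain $k=k_2+O(R^{-\theta})$, and Lemma \ref{length} gives the formula for
$\rho$ in \eqref{second}.

Finally, let $y=u-z_\rho$. By \eqref{wk},
$|\partial_kw_k(t)|\le Ce^{-c|t|}$ for $k\in K$. Therefore
\[
y''-k_2y=g+(k-k_2)u+w_{k_2}^p(t)-w_k^p(t)=O(R^{-\theta}e^{-c|t|})
\qquad\text{in }[\rho/2,R].
\]
Moreover $y(R)=0$, and $|y|+|y'|=O(e^{-cR})$ in $[0,\rho/2]$. Multiplying by
$y$ and integrating by parts over $[\rho/2,R]$, we get
\[
\int_0^R\big(|y'|^2+k_2y^2\big)\,dr\le CR^{-\theta}\|y\|_{L^2(0,R)}+Ce^{-cR}.
\]
Hence
$\|y\|_{H^1(B(0,R))}\le\sqrt{2\pi R}\,\|y\|_{H^1(0,R)}=O(R^{\frac12-\theta})$.
The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{remark}
The limit functional of \cite{PR1,PR2} is
\[
J(v)=\ir\Big(\frac12|v'|^2+\frac\omega2v^2-\frac{|v|^{p+1}}{p+1}\Big)dt
+\frac1{24}\Big(\ir v^2\,dt\Big)^3.
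\]
From \eqref{ham} and $f(k_2)=\omega$ one finds $J(U)=-\mu(k_2)$. So the
condition $J(U)<0$, which produces a minimum of the reduced functional in
\cite{PR2}, is the same as the positivity of the gain \eqref{gain}. Shooting
gives no variational characterization of $u_R$, and we make no claim about its
uniqueness or minimality.
\end{remark}

\end{document}
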